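\documentclass[runningheads,envcountsame,a4paper]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\aut}[1]{{\mathcal #1}}
\newcommand{\mot}[1]{{\mathbf{#1}}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{On Last Letters and Torsion\\ for Invertible Reversible Mealy Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{On Last Letters and Torsion}
\institute{}
\maketitle

\begin{abstract}
This note gives a short proof of a theorem of Godin, Klimann, and Picantin:
if no connected component of an invertible reversible Mealy automaton is
bireversible, then every element of the generated semigroup has infinite order.
The proof rests on one observation. The transition functions permute the words
of states that act trivially, and on the last letters of these words they
induce the transition functions of the inverse automaton.

\keywords{automaton semigroup, reversible Mealy automaton,
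inverse automaton, torsion-free semigroup}
\end{abstract}

%---------------------------------------------------------------------------
\section{Introduction}

The purpose of this note is to explain in a few lines why torsion forces
bireversibility among invertible reversible Mealy automata.

\medbreak
An element of a semigroup has \emph{finite order} if it has finitely many
distinct powers, and a semigroup is \emph{torsion-free} if it has no such
element apart from a possible identity. Mealy automata can generate infinite
groups in which all elements have finite order~\cite{Gri80}, and it is
undecidable whether an element of an automaton group has finite
order~\cite{Gil18}. Conditions on the automaton that rule out torsion are
therefore of interest.

\medbreak
Reversibility provides one. Akhavi \emph{et al.}~\cite{AKLMP12} showed that the
group of an invertible reversible automaton can be finite only if the automaton
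is bireversible. Godin, Klimann, and Picantin~\cite{GKP15} then proved that the
semigroup is torsion-free when no component is bireversible. They show that
this hypothesis passes to the powers of the automaton, prove that components
grow strictly along the self-liftable paths of a labeled orbit tree, and
conclude by an order criterion from~\cite{KPS15}.

\medbreak
Two works are closer to the present one. D'Angeli, Francoeur, Rodaro, and
W\"achter~\cite[Section~5]{DFRW22} prove that the semigroup cannot contain the
inverse of a state from a non-bireversible component. This is the most direct
earlier route to the theorem that we know of. It spreads the existence of an
inverse through a strongly connected component, and then derives a
contradiction from two transitions with the same output and the same
target.\footnote{This outline of their proof is from memory. Nothing below
depends on it.} Earlier, Steinberg, Vorobets, and
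Vorobets~\cite[Section~2]{SVV11} had observed, by means of minimal automata and
transition monoids, that the units of the semigroup of reversible
transformations are the bireversible ones. The link between invertibility
inside the semigroup and bireversibility is thus due to these authors. The
invariance of the set of trivially acting words under transitions is also a
classical tool~\cite{VV07,SVV11,DR15}.

\medbreak
Our contribution is to take the set~$T$ of all trivially acting words of a
given length and to project it onto the set~$L$ of their \emph{last} letters.
Let $\delta_j$ and~$\eta_j$ be the transition functions of the automaton and of
its inverse. The last state of a word is the one that writes the output, and
for a word of~$T$ the output equals the input. Hence
\[
\delta_j(T)=T \qquad\text{projects to}\qquad \eta_j(L)=L\:,
\]
and the second equality says that $L$ is bireversible. The argument follows a
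single input letter through the word. It needs no orbit tree, order criterion,
or minimization, no propagation along paths, and no analysis of colliding
transitions.

\medbreak
Section~\ref{sec-mealy} fixes the notation. Section~\ref{sec-rev} proves the
two standard facts on reversibility that are needed, so that no outside result
is used. The theorem is proved in Section~\ref{sec-main}.

%---------------------------------------------------------------------------
\section{Mealy Automata}\label{sec-mealy}

A \emph{Mealy automaton} $\aut{A}=(Q,\Sigma,\delta,\rho)$ consists of non-empty
finite sets~$Q$ of \emph{states} and~$\Sigma$ of \emph{letters}, together with
functions $\delta_i\colon Q\to Q$ for~$i\in\Sigma$ and
$\rho_x\colon\Sigma\to\Sigma$ for~$x\in Q$. We identify it with the graph
on~$Q$ whose edges are the \emph{transitions}
\[
x\xrightarrow{\;i\mid j\;}y\:,\qquad\text{where } j=\rho_x(i)
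\text{ and } y=\delta_i(x)\:.
\]
Here $i$ is the \emph{input} and $j$ the \emph{output}. The \emph{components}
of~$\aut{A}$ are the connected components of this graph, orientation being
ignored. Each of them is a Mealy automaton over~$\Sigma$.

\begin{definition}
The automaton~$\aut{A}$ is \emph{invertible} if each~$\rho_x$
permutes~$\Sigma$. It is \emph{reversible} if each~$\delta_i$ permutes~$Q$.
\end{definition}

When $\aut{A}$ is invertible, exactly one transition with a given output~$j$
leaves a given state~$x$. We write~$\eta_j(x)$ for its target. The~$\eta_j$ are
the transition functions of the \emph{inverse} automaton, which is obtained by
exchanging inputs and outputs.

\begin{definition}
An invertible reversible automaton is \emph{bireversible} if its inverse is
reversible too, that is, if each~$\eta_j$ permutes its states.
\end{definition}

Each~$\rho_x$ extends to~$\Sigma^*$: it fixes the empty word and satisfies
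$\rho_x(i\mot{s})=\rho_x(i)\,\rho_{\delta_i(x)}(\mot{s})$. A word
$\mot{u}=x_1\cdots x_n\in Q^+$ acts by
$\rho_{\mot{u}}=\rho_{x_n}\circ\cdots\circ\rho_{x_1}$. These maps form the
\emph{semigroup generated by}~$\aut{A}$, and they are bijections when $\aut{A}$
is invertible.

A letter~$i_0$ fed to~$\mot{u}$ passes through $x_1,\dots,x_n$ in turn, each
output serving as the next input:
\begin{equation}\label{eq-chain}
x_1\xrightarrow{\;i_0\mid i_1\;}y_1\:,\quad
x_2\xrightarrow{\;i_1\mid i_2\;}y_2\:,\quad\dots\:,\quad
x_n\xrightarrow{\;i_{n-1}\mid i_n\;}y_n\:.
\end{equation}
Thus $i_n=\rho_{\mot{u}}(i_0)$, and we put $\delta_{i_0}(\mot{u})=y_1\cdots y_n$.
Applying the recursive rule for $x_1,\dots,x_n$ successively gives
\begin{equation}\label{eq-section}
\rho_{\mot{u}}(i\mot{s})=\rho_{\mot{u}}(i)\,\rho_{\delta_i(\mot{u})}(\mot{s})
\qquad(i\in\Sigma,\ \mot{s}\in\Sigma^*)\:.
\end{equation}

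%---------------------------------------------------------------------------
\section{On the Consequences of Reversibility}\label{sec-rev}

Both parts of the next lemma are folklore.

\begin{lemma}\label{lem-rev}
Let $\aut{A}=(Q,\Sigma,\delta,\rho)$ be a reversible Mealy automaton.
\begin{enumerate}
\item[\textup{(i)}] Each~$\delta_i$ permutes~$Q^n$, for every~$n\geq 1$.
\item[\textup{(ii)}] If no transition leaves a set~$L\subseteq Q$, then $L$ is
a union of components.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In~\eqref{eq-chain}, $i_{k-1}$ and~$y_k$ determine~$x_k$ by reversibility,
and hence also~$i_k$. So $i_0$ and~$y_1\cdots y_n$ determine~$x_1\cdots x_n$.

(ii) Each permutation~$\delta_i$ maps the finite set~$L$ into itself, hence
onto itself, so no transition enters~$L$ from outside either.
\qed\end{proof}

%---------------------------------------------------------------------------
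\section{Main Result}\label{sec-main}

We first locate the last letters of the words that act trivially.

\begin{proposition}\label{prop-last}
Let $\aut{A}=(Q,\Sigma,\delta,\rho)$ be an invertible reversible Mealy
automaton. If a word of~$Q^+$ acts as the identity, then its last letter lies
in a bireversible component.
\end{proposition}

\begin{proof}
Fix~$n\geq 1$. Let $T=\{\mot{u}\in Q^n\mid\rho_{\mot{u}}=\id\}$ and let $L$ be
the set of last letters of the words of~$T$. Let~$j\in\Sigma$.

For~$\mot{u}\in T$, Equation~\eqref{eq-section} gives $\delta_j(\mot{u})\in T$
and~$\rho_{\mot{u}}(j)=j$. The first fact and Lemma~\ref{lem-rev}(i) yield
\[
\delta_j(T)=T\:.
\]
By the second fact, when $i_0=j$, the last transition in~\eqref{eq-chain} has
output~$j$. So if $\mot{u}$ ends with~$x$, then $\delta_j(\mot{u})$ ends
with~$\eta_j(x)$. Taking last letters in the equality above, we obtain
\[
\eta_j(L)=L\:.
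\]
Thus every~$\eta_j$ permutes the finite set~$L$. In particular no transition
leaves~$L$, so $L$ is a union of components by Lemma~\ref{lem-rev}(ii), and
these components are bireversible by definition.
\qed\end{proof}

The theorem of Godin, Klimann, and Picantin follows.

\begin{theorem}\label{thm-main}
Let $\aut{A}$ be an invertible reversible Mealy automaton with no bireversible
component. Then every element of the semigroup generated by~$\aut{A}$ has
infinite order. In particular, this semigroup is torsion-free.
\end{theorem}

\begin{proof}
Suppose $\rho_{\mot{u}}^{\,p}=\rho_{\mot{u}}^{\,q}$ with $\mot{u}\in Q^+$
and~$p<q$. Since $\rho_{\mot{u}}$ is a bijection, $\mot{u}^{q-p}$ acts as the
identity, and Proposition~\ref{prop-last} provides a bireversible component.
\qed\end{proof}

For an illustration, take the lamplighter automaton considered in~\cite{GKP15}:
\[
x\xrightarrow{\;1\mid 0\;}x\:,\qquad x\xrightarrow{\;0\mid 1\;}y\:,\qquad
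y\xrightarrow{\;0\mid 0\;}x\:,\qquad y\xrightarrow{\;1\mid 1\;}y\:.
\]
Here $\eta_0$ is constant with value~$x$ and $\eta_1$ is constant with
value~$y$. The equalities $\eta_0(L)=L=\eta_1(L)$ force $L$ to be empty, so no
non-empty word acts trivially.

\medbreak
Proposition~\ref{prop-last} also applies when only some of the components fail
to be bireversible.

\begin{corollary}\label{cor-mixed}
In an invertible reversible Mealy automaton, every word containing a state of a
non-bireversible component acts with infinite order.
\end{corollary}

\begin{proof}
Otherwise some word~$\mot{v}x\mot{w}$, with $x$ in such a component, acts as
the identity. Then so does its conjugate~$\mot{w}\mot{v}x$, contrary to
Proposition~\ref{prop-last}.
\qed\end{proof}

In particular, the inverse of such a state does not belong to the generated
semigroup, and the generated group is infinite. These are the results
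of~\cite{DFRW22} and~\cite{AKLMP12} quoted in the introduction. For a
bireversible automaton the equalities~$\eta_j(L)=L$ hold for every union of
components, so the method says nothing about torsion in that case.

\begin{thebibliography}{9}

\bibitem{AKLMP12}
Akhavi, A., Klimann, I., Lombardy, S., Mairesse, J., Picantin, M.:
On the finiteness problem for automaton (semi)groups.
Internat. J. Algebra Comput. 22(6) (2012)

\bibitem{DFRW22}
D'Angeli, D., Francoeur, D., Rodaro, E., W\"achter, J.Ph.:
On the orbits of automaton semigroups and groups.
Algebra Discrete Math. 33(1) (2022). arXiv:2007.10273

\bibitem{DR15}
D'Angeli, D., Rodaro, E.:
A geometric approach to (semi)-groups defined by automata via dual transducers.
Geom. Dedicata 174 (2015). arXiv:1403.1722

\bibitem{Gil18}
Gillibert, P.:
An automaton group with undecidable order and Engel problems.
J. Algebra 497 (2018)

\bibitem{GKP15}
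Godin, Th., Klimann, I., Picantin, M.:
On torsion-free semigroups generated by invertible reversible Mealy automata.
In: LATA 2015. LNCS, vol. 8977. Springer (2015). arXiv:1410.4488

\bibitem{Gri80}
Grigorchuk, R.I.:
On Burnside's problem on periodic groups.
Funktsional. Anal. i Prilozhen. 14(1) (1980)

\bibitem{KPS15}
Klimann, I., Picantin, M., Savchuk, D.:
A connected 3-state reversible Mealy automaton cannot generate an infinite
Burnside group.
In: DLT 2015. LNCS, vol. 9168. Springer (2015). arXiv:1409.6142

\bibitem{SVV11}
Steinberg, B., Vorobets, M., Vorobets, Y.:
Automata over a binary alphabet generating free groups of even rank.
Internat. J. Algebra Comput. 21(1--2) (2011). arXiv:math/0610033

\bibitem{VV07}
Vorobets, M., Vorobets, Y.:
On a free group of transformations defined by an automaton.
Geom. Dedicata 124 (2007)

\end{thebibliography}

\end{document}
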